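# Implementation without commitment in real time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interdependent-choice equilibrium and coordinated equilibrium rely on mechanisms in which players cannot tell when they are moving. This paper characterizes what can be implemented when players can read a clock. It covers Nash and sequential equilibrium, any number of players, incomplete information, and finite, infinite and continuous time. The characterizations are exact and can be checked by linear programming. For generic payoffs, a clock alone removes at most boundary points from the set of Nash outcomes. A deadline, however distant, also removes an explicitly described set of actions.

*Keywords:* Interdependent choices · Sequential information design · Timeability · Sequential equilibrium

*JEL classification:* C72 · D82

---

A player who expects others to react to his choice may take an action that would be dominated under simultaneous play. Salcedo (2013) asked how far this force goes in a single interaction without contracts or transfers. His answer is a mediator who visits the players in a secret random order, recommends actions, and has later movers punish disobedience. Doval and Ely (2020) give a general theory of such mediators. It describes the outcomes that can arise when both the information structure and the extensive form are unknown.

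A player who is visited, however, can look at his watch. If two players may move in either order, no random timing hides the order from both of them (Jakobsen, Sørensen and Conitzer, 2016). The mechanisms behind these theories therefore cannot in general be run as described. The first of Salcedo's closing questions is which outcomes survive when time is modeled explicitly. This paper answers it with three results.

Theorem 1 characterizes the Nash outcomes of all mechanisms in which players know the date. In continuous time, obedience must be supplemented by one condition: some schedule of moves must be uncorrelated with every binding incentive constraint. If time has a first date, or a last one, the mediator must also be able to open the plan, or to close it. None of these conditions refers to the number of dates.

Theorem 2 does the same for sequential equilibrium, so that players need not be committed to their threats. The credible threats form a fixed point of a monotone operator. It is the least fixed point if there is a deadline, and the greatest if there is none.

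Theorem 3 evaluates these conditions for generic payoffs. Without a deadline, every outcome in the relative interior of the clock-free polytope is an exact Nash outcome in real time. With a deadline, the same holds for the outcomes that use only actions which can be justified backwards from the last date, and no other action can be played. Thus the clock-free theories are generically right about open-ended interactions, but can be far off for multi-stage games of every finite length.

## 1. Motivating example: prisoners with watches

Two prisoners choose whether to cooperate or defect. The temptation to defect is $\kappa>0$.

| | C | D |
|---|---|---|
| **C** | $1,\ 1$ | $-1,\ 1+\kappa$ |
| **D** | $1+\kappa,\ -1$ | $0,\ 0$ |

In the mechanism of Nishihara (1997) and Salcedo (2013), a lawyer calls the prisoners in random order. She recommends C unless someone has already defected, in which case she recommends D. A prisoner who disobeys C loses $1$ if he is first and gains $\kappa$ if he is second. Without watches, cooperation is an equilibrium when $\kappa\le1$.

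Now give them watches. Suppose the first call comes at date $t\ge1$ with probability $(1-\rho)\rho^{t-1}$, and the second comes one date later. A prisoner asked to cooperate at a date $t\ge2$ puts odds $\rho:1$ on being first. Cooperation is an exact equilibrium if $\kappa\le\rho<1$.

At $\kappa=1$ no timing sustains full cooperation. Each prisoner would have to put probability exactly one half on being first at every date. The distribution of his date would then be the same under both orders. Each prisoner would be stochastically earlier than the other, which is impossible.

A deadline destroys cooperation for every $\kappa$. Consider the last date at which someone cooperates with positive probability. Either his accomplice has already acted, or the accomplice will defect. In both cases D is strictly better.

So the clock removes a knife-edge case, while the deadline removes an action. The rest of the paper shows that this pattern is general.

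## 2. Timed plans and Nash implementation

There are $n\ge2$ players and a finite set of states $\Theta$ with a full-support prior $p$. Player $i$ takes one irreversible action from a finite set $A_i$ with at least two elements. His payoff is $u_i(\theta,\mathbf a)$, where $\mathbf a\in A=\prod_iA_i$. An *outcome* is a distribution on $\Theta\times A$.

### 2.1. Plans and schedules

A *path* $\pi=(\theta,\mathbf a,\prec_\pi)$ consists of a state, an action profile and an ordering of the players. Write $\Pi$ for the set of paths, and $a_i(\pi)$ and $u_i(\pi)$ for $i$'s action and payoff on $\pi$.

A *box* is a family $B=(B_i)$ with $B_i\subseteq A_i$. Boxes are compared and united componentwise. A box is *proper* if no $B_i$ is empty, and $\Pi(B)$ is the set of paths that use only actions in $B$.

Suppose $i$ switches to $b$ and his successors punish him with actions in $B$. He then obtains

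$$w_i^B(\pi,b)=\min\big\{u_i(\theta,\mathbf a'):\ a_i'=b,\ \ a'_j=a_j(\pi)\text{ if }j\prec_\pi i,\ \ a'_j\in B_j\text{ if }i\prec_\pi j\big\}.$$

For distinct $a,b\in A_i$, define the gain from obedience and the obedience cone by

$$g^B_{iab}(\pi)=\mathbf 1\{a_i(\pi)=a\}\big(u_i(\pi)-w_i^B(\pi,b)\big),\qquad K_i^B=\{y\in\mathbb R_+^\Pi:\ y\cdot g^B_{iab}\ge0\text{ for all }a\ne b\}.$$

The superscript is dropped when $B$ is clear.

A *plan* is a distribution $x$ on $\Pi$ whose marginal on states is $p$. It is *$B$-obedient* if it is supported on $\Pi(B)$ and lies in every $K_i^B$. The outcomes of $B$-obedient plans form a polytope $\mathrm{ICE}(B)$. The polytope $\mathrm{ICE}(A)$ is the clock-free benchmark. It consists of Salcedo's interdependent-choice equilibria or, with several states, Doval and Ely's coordinated equilibrium outcomes.

With a clock, obedience has to hold date by date.

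**Definition 1.** A *timing* of a $B$-obedient plan $x$ on a set of dates $T\subseteq\mathbb R$ is a random vector $(\pi,t_1,\dots,t_n)\in\Pi\times T^n$ such that:

1. $\pi$ has law $x$, and $t_i<t_j$ whenever $i\prec_\pi j$;
2. for every $i$ and every Borel set $J$, the vector $\big(\Pr(\pi,\ t_i\in J)\big)_{\pi\in\Pi}$ lies in $K_i^B$.

Three *calendars* are considered. A *finite horizon* is $T=\{1,\dots,L\}$, where the designer may choose $L$ as large as she likes. An *open horizon* is $T=\mathbb N$. *Continuous time* is $T=\mathbb R$. Only the order of dates matters, so a deadline means a last date and not a bound on duration.

The existence of a timing can be expressed through two finite objects. A *schedule* for $x$ assigns a number $\tau_i(\pi)$ to each player and each $\pi\in\operatorname{supp}x$, with $\tau_i(\pi)<\tau_j(\pi)$ whenever $i\prec_\pi j$.

A *batch* of $x$ for player $i$ is a vector $y\in K_i$ such that $x-\varepsilon y\in K_i$ for some $\varepsilon>0$. Equivalently, $y\in K_i$, $\operatorname{supp}y\subseteq\operatorname{supp}x$, and $y\cdot g_{iab}=0$ whenever $x\cdot g_{iab}=0$. A batch is thus a portion of $i$'s recommendations that he could be allowed to distinguish from the rest.

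**Definition 2.** A $B$-obedient plan $x$

- is *balanced* if some schedule satisfies $\sum_\pi x(\pi)\tau_i(\pi)g_{iab}(\pi)=0$ whenever $x\cdot g_{iab}=0$;
- *opens* if, for some schedule, every set $\{\pi:\tau_i(\pi)\le s\}$ is the support of a batch for $i$;
- *closes* if, for some schedule, every set $\{\pi:\tau_i(\pi)\ge s\}$ is the support of a batch for $i$.

The plan *fits* continuous time if it is balanced. It fits an open horizon if it opens. It fits a finite horizon if it both opens and closes, possibly with different schedules.

### 2.2. Nash implementation

A *mechanism* is an extensive form in which each player knowingly takes his own action once, at a point where all his actions are available. It may contain arbitrary signals, messages and opportunities to wait. It is *timed* if its information sets have dates that increase along every play. Appendix A gives the details. An outcome is Nash (or sequentially) *implementable* with a calendar if it results from a Nash (or sequential) equilibrium of a mechanism timed by that calendar.

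**Theorem 1.** *For each of the three calendars, an outcome is Nash implementable if and only if it is the outcome of an $A$-obedient plan that fits the calendar.*

For necessity, the three schedules are the mean, the earliest value and the latest value of the date of each move. For sufficiency, a schedule is used to give each mover a small head start, in probability, over his successors. Once these head starts exist, the remaining probability can be passed through in small obedient portions.

The conditions can be checked efficiently.

**Proposition 1.** *Fix a proper box $B$ and a calendar. Let $Q$ be the polytope of all $B$-obedient plans, or of those with a given outcome. There is a face $Q^*$ of $Q$, possibly empty, that contains every fitting plan in $Q$ and whose relative interior consists of fitting plans. For rational data, $Q^*$ can be computed in time polynomial in $|\Pi|$ and the size of the data. With a finite horizon, every plan in $Q^*$ is within $O(1/L)$ of a plan with a timing on $L$ dates.*

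Hence implementability is decidable, in polynomial time for any fixed number of players. The closure of the implementable set is a polytope. The set itself need not be closed, and the rate $1/L$ cannot be improved.

**Example 1.** Two partners work or shirk. A worker gets $4$ if the other works and $1$ otherwise. A shirker gets $8$ if the other works and $0$ otherwise.

Put probability $(1-\varepsilon)/2$ on each ordering of joint work, and $\varepsilon/4$ on each ordering of the two strict Nash equilibria. No constraint binds. Scheduling the equilibrium paths first opens this plan, and scheduling them last closes it. So joint work can have probability $1-\varepsilon$ with a finite horizon.

Conversely, consider any timing on $L$ dates in which joint work has probability $1-\varepsilon$. Summing both partners' constraints for work over the dates from $t$ onwards gives

$$4\Pr(\text{both work},\ \min_i t_i<t\le\max_i t_i)\le\varepsilon .$$

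Summing over $t=2,\dots,L$ gives $\varepsilon\ge4/(L+3)$.

**Example 2.** A first date can matter too. There are four equally likely states and two players, and C always pays $0$. In states 1 and 2, D pays player 1 the amount $2$ against C and $1$ against D. It pays him $-3$ in state 3 and $1$ in state 4. Player 2 is symmetric, with states $(1,2)$ and $(3,4)$ exchanged.

Exactly one obedient plan always yields (C, C). Player 1 leads in states 1 and 2, and player 2 leads otherwise. The gains from obedience are $(-1,-1,3,-1)$ and $(3,-1,-1,-1)$. The schedule $\tau_1=(0,0,1,3)$, $\tau_2=(1,3,0,0)$ balances this plan. It does not open, because a player who knows he is first disobeys. The outcome is implementable in continuous time but not with an open horizon.

### 2.3. Relation to earlier work

The closest papers are Salcedo (2013) and Doval and Ely (2020). The class of mechanisms and the obedience constraints come from them. Both also study refinements, but neither requires mechanisms to be timed. Nishihara (1997) and Gallice and Monzón (2019) obtain cooperation from uncertainty about one's position.

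Jakobsen et al. (2016) ask when a given extensive form can be timed without leaking information. They show that leakage can always be made small, so that equilibria survive as approximate equilibria. Here the extensive form varies and equilibrium is exact. The difference matters: in Section 1, with $\kappa\le1$, a uniform starting date makes full cooperation an $O(1/L)$-equilibrium, although no exact equilibrium has any cooperation.

Myerson (1986), Sugaya and Wolitzky (2021) and Makris and Renou (2023) study mediation in a fixed multi-stage game. The idea of summarizing sequential rationality by a set of permitted actions goes back to Myerson's codomination. Trembles by the mediator are used by Salcedo and by Sugaya and Wolitzky.

Several techniques are borrowed. Opening and closing adapt the forward and backward firing conditions for continuous Petri nets (Fraca and Haddad, 2015; see also Blondin et al., 2026). Geometric dates appear in Rubinstein (1989) and, combined with random orderings, in Morris, Oyama and Takahashi (2024). Proposition 2 uses the product-distribution argument of Hart and Schmeidler (1989). Denti and Ravid (2023) prove related genericity results for Bayes correlated equilibrium.

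## 3. Credible threats and sequential implementation

Theorem 1 places no restriction on punishments. In a sequential equilibrium, a player who punishes may hold any belief about the past, but he must expect later movers to behave credibly.

Let $C$ be a box, not necessarily proper. A *$C$-witness* for $a\in A_i$ is a distribution $z$ over paths such that:

1. on every path in its support, $i$ plays $a$ and all his successors play actions in $C$;
2. $z\cdot g^C_{iab}\ge0$ for every $b\neq a$.

The first condition ensures that $g^C_{iab}$ is well defined on the support of $z$. Let $\Phi(C)$ be the box of actions that have a $C$-witness. A $C$-witness is also a witness for every larger box, so $\Phi$ is monotone. Its least and greatest fixed points are

$$B^-=\bigcup_{r\ge0}\Phi^r(\varnothing),\qquad B^+=\bigcap_{r\ge0}\Phi^r(A).$$

Both are found by solving polynomially many linear programs. Both are proper, since $\Phi(\varnothing)$ consists of the actions that are not strictly dominated.

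As in Salcedo (2013), Nature may have moves of probability zero and may tremble onto them. In infinite games, consistency of beliefs refers to pointwise limits.

**Theorem 2.** *An outcome is sequentially implementable*

1. *with a finite horizon if and only if it is the outcome of a $B^-$-obedient plan that opens and closes;*
2. *with an open horizon if and only if it is the outcome of a $B^+$-obedient plan that opens;*
3. *in continuous time if and only if it is the outcome of a balanced $B^+$-obedient plan.*

*In the first case the mechanism can be taken finite. If in addition $n\ge3$, all of Nature's moves can be given positive probability.*

With a deadline, threats must be justified by induction from the last date, which gives the least fixed point. Without one, each threat can be enforced by a later threat, indefinitely.

For two players and one state, $\Phi$ agrees on proper boxes with Salcedo's operator of future-looking counterfactual rationalizability. He obtains $B^+$ by weakening sequential equilibrium so that players may disagree about trembles. Theorem 2 shows that, without a deadline, the same threats are credible with common trembles. The reason is that later trembles can be ever more likely than earlier ones.

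**Example 3.** The following game is Salcedo's, with actions renamed.

| | X | C | D | Y |
|---|---|---|---|---|
| **X** | 3, 0 | 0, 5 | 0, 0 | 0, 3 |
| **C** | 5, 0 | 6, 6 | 2, 9 | 5, 0 |
| **D** | 0, 0 | 9, 2 | 5, 5 | 0, 0 |
| **Y** | 0, 3 | 0, 5 | 0, 0 | 3, 0 |

Here $B^-_i=\{\mathrm C,\mathrm D\}$, so a finite horizon leaves only (D, D). Every action can pay at least $3$ and none guarantees more than $2$, so $B^+=A$.

Playing (C, C) in a uniformly random order is $A$-obedient, since the best deviation yields $4.5$. The schedule that records each player's position opens this plan. Cooperation is therefore sequentially implementable with an open horizon. Salcedo argues that no finite mechanism achieves this, even without a clock.

## 4. Implementation with generic payoffs

Fix $\Theta$, $p$ and $A$. A statement holds for *generic* payoffs if it holds outside a closed set of payoff profiles with Lebesgue measure zero.

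The *range* of a plan is the box of actions it uses. A $B$-obedient plan with range $S$ is *strict* if $x\cdot g_{iab}>0$ for all $i$, all $a\in S_i$ and all $b\in A_i\setminus\{a\}$.

**Proposition 2.** *For generic payoffs and every proper box $B$, the range of any $B$-obedient plan is also the range of a strict one.*

The corresponding statement for correlated equilibrium fails in every game near matching pennies. The freedom to reorder the players is what removes such indifferences. The resulting slack absorbs the information leaked by the clock.

Slack does not remove the effect of a deadline. Given $B$, call a box $S\subseteq B$ *grounded* if its actions can be assigned positive integer ranks with the following property. For each $a\in S_i$, some nonzero $z\in K_i^B$ is supported on paths in $\Pi(S)$ on which $i$ plays $a$ and all his successors play actions of lower rank than $a$.

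A union of grounded boxes is grounded, as one sees by giving each action its smallest rank. A union of ranges of $B$-obedient plans is such a range, by mixing. Let $S^*(B)$ be the largest grounded box that is the range of a $B$-obedient plan. It exists for $B=A$ and $B=B^-$, as shown in Appendix B.3.

To compute it, start from $S=B$. Delete the actions that no $B$-obedient plan on $\Pi(S)$ uses. Then assign ranks $1,2,\dots$ greedily and delete the actions that receive none. Repeat until nothing changes. No action of $S^*(B)$ is ever deleted, and the final box is a grounded range.

**Theorem 3.** *For generic payoffs, the closures of the implementable sets are the following polytopes.*

1. *With an open horizon or in continuous time: $\mathrm{ICE}(A)$ for Nash equilibrium, and $\mathrm{ICE}(B^+)$ for sequential equilibrium.*
2. *With a finite horizon: the outcomes in $\mathrm{ICE}(B)$ that use only actions in $S^*(B)$, where $B=A$ for Nash equilibrium and $B=B^-$ for sequential equilibrium.*

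*In each case, every outcome in the relative interior of the polytope is exactly implementable.*

If no action is strictly dominated, then $B^-=A$, and $A$ is grounded with all ranks equal to one. This gives the following consequence.

**Corollary.** *Let payoffs be generic. Suppose that no action is strictly dominated and that each action is used by some outcome in $\mathrm{ICE}(A)$. Then the sequential equilibrium outcomes of finite timed mechanisms are dense in $\mathrm{ICE}(A)$.*

## 5. Summary and discussion

The table collects the results. For Nash implementation, take $B=A$ in every row.

| Calendar | Condition on the plan | Credible threats $B$ | Generic closure |
|---|---|---|---|
| Finite horizon | opens and closes | $B^-$ | $\mathrm{ICE}(B)$ restricted to $S^*(B)$ |
| Open horizon | opens | $B^+$ | $\mathrm{ICE}(B)$ |
| Continuous time | balanced | $B^+$ | $\mathrm{ICE}(B)$ |

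### 5.1. Players who choose when to act

The constructions let the mediator decide when each player moves. With an open horizon, Nash implementation does not need this power.

In a *free-timing game*, at each date the mediator privately tells each remaining player either to wait or to take some action. Each of them may then take any action or wait. Only the mediator observes these choices. If someone never acts, everyone receives less than the lowest payoff in the environment.

**Proposition 3.** *Every outcome that is Nash implementable with an open horizon is a Nash outcome of a free-timing game.*

### 5.2. Remaining questions

The mediator is still committed to her rule and still monitors perfectly, and delay is costless. Nature's null moves have been removed only for a finite horizon with at least three players. Finally, each player takes a single payoff-relevant action. A player with several would remember several dates, and his obedience constraints could no longer be imposed one date at a time.

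## References

Blondin, M., Flügel, V., Lasota, S., and Pérez, G. A. (2026). Continuous reachability in Petri nets with ordered data. arXiv:2612.43040.

Denti, T. and Ravid, D. (2023). Robust predictions in games with rational inattention. arXiv:2306.09964.

Doval, L. and Ely, J. C. (2020). Sequential information design. *Econometrica*, 88(6):2575–2608.

Fraca, E. and Haddad, S. (2015). Complexity analysis of continuous Petri nets. *Fundamenta Informaticae*, 137(1):1–28.

Gallice, A. and Monzón, I. (2019). Co-operation in social dilemmas through position uncertainty. *Economic Journal*, 129:2137–2154.

Hart, S. and Schmeidler, D. (1989). Existence of correlated equilibria. *Mathematics of Operations Research*, 14(1):18–25.

Jakobsen, S. K., Sørensen, T. B., and Conitzer, V. (2016). Timeability of extensive-form games. *Proceedings of ITCS*, 191–199.

Kreps, D. M. and Wilson, R. (1982). Sequential equilibria. *Econometrica*, 50(4):863–894.

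Makris, M. and Renou, L. (2023). Information design in multistage games. *Theoretical Economics*, 18:1475–1509.

Morris, S., Oyama, D., and Takahashi, S. (2024). Implementation via information design in binary-action supermodular games. *Econometrica*, 92(3):775–813.

Myerson, R. B. (1986). Multistage games with communication. *Econometrica*, 54(2):323–358.

Nishihara, K. (1997). A resolution of N-person prisoners' dilemma. *Economic Theory*, 10(3):531–540.

Rubinstein, A. (1989). The electronic mail game. *American Economic Review*, 79(3):385–391.

Salcedo, B. (2013). Implementation without commitment in moral hazard environments. arXiv:1303.0916.

Sugaya, T. and Wolitzky, A. (2021). The revelation principle in multistage games. *Review of Economic Studies*, 88(3):1503–1540.

van den Dries, L. (1998). *Tame Topology and O-minimal Structures*. Cambridge University Press.

## Appendix A. Timed mechanisms

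A *mechanism* is an extensive form with perfect recall, at most countably many nodes, and no infinite play. Nature draws $\theta$ from $p$ at the root. Some moves at the information sets of player $i$ carry a label in $A_i$, subject to two requirements.

1. Every play contains exactly one labeled move of each player. These labels form the profile $\mathbf a$, and payoffs are $u(\theta,\mathbf a)$.
2. An information set of $i$ that offers a labeled move offers a move with each label in $A_i$.

A mechanism is *timed by $T$* if each information set has a date in $T$ and these dates strictly increase along every play. A stage with simultaneous moves is covered by splitting it into $n$ dates. Each play determines a path, given by the state, the labels and their order. It also determines the dates $t_i$ of the labeled moves.

A *sequential equilibrium* is a behavior strategy profile, together with a probability distribution on each information set, that is sequentially rational and consistent. Consistency requires a sequence of fully mixed strategies for the players and for Nature. These must converge pointwise to the given strategies and to Nature's probabilities, and their Bayesian beliefs must converge pointwise to the given beliefs. For finite games without null moves, this is the concept of Kreps and Wilson (1982).

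Since all plays are finite, Scheffé's lemma shows that the distributions over plays along such a sequence converge in total variation. Consistent beliefs therefore obey Bayes' rule on the equilibrium path.

## Appendix B. Proofs

### B.1. Timings and Nash implementation

**Lemma 1.** *A $B$-obedient plan has a timing on a calendar if and only if it fits that calendar. The timing can be taken to have integer dates.*

*Proof. Necessity.* Take a timing, whose dates may have any distribution. Suppose $x\cdot g_{iab}=0$. The measure $J\mapsto\sum_\pi\Pr(\pi,t_i\in J)\,g_{iab}(\pi)$ is nonnegative and has total mass zero, so it vanishes. Integrating $\arctan$ against it shows that the schedule $\tau_i(\pi)=\mathbb E[\arctan t_i\mid\pi]$ balances $x$.

If $T\subseteq\mathbb N$, let $\tau_i(\pi)$ be the least value that $t_i$ takes with positive probability given $\pi$. This is a schedule. The vector $\Pr(\cdot\,,t_i\le s)$ has support $\{\tau_i\le s\}$. It is a batch, because both it and its complement in $x$ lie in $K_i$. So $x$ opens. If $T$ is finite, the greatest values show in the same way that $x$ closes.

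*Sufficiency.* It is enough to find vectors $y_i^t$, for $t\in\mathbb Z$, that tend to $0$ as $t\to-\infty$, tend to $x$ as $t\to+\infty$, and satisfy

$$y_i^t-y_i^{t-1}\in K_i,\qquad y_j^t(\pi)\le y_i^{t-1}(\pi)\ \text{ whenever }i\prec_\pi j.\tag{1}$$

Indeed, draw $\pi$ from $x$, draw $U$ uniformly from $(0,x(\pi))$, and set $t_i=\min\{t:y_i^t(\pi)\ge U\}$. Then $\Pr(\pi,t_i=t)=y_i^t(\pi)-y_i^{t-1}(\pi)$, and (1) makes this a timing.

Call $(m_i)$ a *midpoint* if $m_i$ and $x-m_i$ lie in $K_i$, and $m_i(\pi)>m_j(\pi)$ whenever $\pi\in\operatorname{supp}x$ and $i\prec_\pi j$. Given a midpoint, choose $\rho\in(0,1)$ so close to $1$ that, for all such $\pi,i,j$,

$$m_j(\pi)\le\rho\, m_i(\pi),\qquad (x-m_i)(\pi)\le\rho\,(x-m_j)(\pi).$$

Then (1) holds for

$$y_i^t=\rho^{-t}m_i\quad(t\le0),\qquad y_i^t=x-\rho^t(x-m_i)\quad(t\ge0).\tag{2}$$

*Continuous time.* Suppose $\tau$ balances $x$, and put $m_i(\pi)=x(\pi)\big(\tfrac12-\varepsilon\tau_i(\pi)\big)$ on $\operatorname{supp}x$ and zero elsewhere. The constraints of $i$ that bind at $x$ also bind at $m_i$ and at $x-m_i$. The others remain slack for small $\varepsilon>0$. So $(m_i)$ is a midpoint, and (2) applies.

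*Open horizon.* Relabel the values of an opening schedule as $1,\dots,R$. Let $z_i^s$ be a batch with support $\{\tau_i\le s\}$. Put $y_i^t=0$ for $t\le0$, and

$$y_i^t=\sum_{s=1}^t\varepsilon^sz_i^s\qquad(1\le t\le R).$$

The entry $y_i^t(\pi)$ is zero for $t<\tau_i(\pi)$. From then on it has exact order $\varepsilon^{\tau_i(\pi)}$. Hence, for small $\varepsilon$, condition (1) holds up to date $R$ and $m_i=y_i^R$ is a midpoint. Continue from date $R$ with the second formula in (2), shifted by $R$.

*Finite horizon.* Start in the same way. Then apply the same construction to a closing schedule, with its values numbered $1,\dots,R'$ from latest to earliest. This gives vectors $0=\bar y_i^0,\bar y_i^1,\dots,\bar y_i^{R'}=\bar m_i$ whose increments are batches. For $\pi\in\operatorname{supp}x$ and $i\prec_\pi j$, they satisfy

$$\bar y_i^s(\pi)\le\bar y_j^{s-1}(\pi),\qquad \bar m_i(\pi)<\bar m_j(\pi).$$

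For small $\varepsilon$ we also have $x-m_i-\bar m_i\in K_i$.

Let $L=R+N+R'$. Put $y_i^{L-s}=x-\bar y_i^s$ for $0\le s\le R'$, and $y_i^t=x$ for $t>L$. Between dates $R$ and $R+N$, interpolate linearly from $m_i$ to $x-\bar m_i$. All increments lie in $K_i$.

At both ends of the interpolation, the differences $y_i^t(\pi)-y_j^t(\pi)$ with $\pi\in\operatorname{supp}x$ and $i\prec_\pi j$ are at least some $\gamma>0$. The same bound therefore holds throughout it. Each step changes an entry by at most $1/N$, so (1) holds once $N\ge1/\gamma$. ∎

**Lemma 2.** *In a Nash equilibrium of a mechanism timed by $T$, the path and the dates of the labeled moves form a timing of an $A$-obedient plan. In a sequential equilibrium the same holds with $B^+$ in place of $A$, and with $B^-$ if $T=\{1,\dots,L\}$.*

*Proof.* Let $C$ be the box of labels chosen with positive probability at some information set, on or off the equilibrium path. Let $C^{>t}$ be defined likewise for information sets dated after $t$.

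Take an information set $H$ of player $i$ with date $t$, and a move $m$ with label $a$ chosen there with positive probability. In the Nash case, assume that $H$ is reached with positive probability and use the Bayesian belief. The belief, the move $m$ and the equilibrium continuation induce a distribution $z_{H,m}$ over paths.

Suppose $i$ chooses a move labeled $b$ instead. The state and the earlier labeled moves keep their distribution, and all later labels lie in $C^{>t}$. His payoff is therefore at least the expectation of $w_i^{C^{>t}}(\pi,b)$ under $z_{H,m}$. Since $m$ is optimal, $z_{H,m}$ is a $C^{>t}$-witness for $a$.

In a sequential equilibrium this holds at every information set. Hence $C\subseteq\Phi(C)$, which implies $C\subseteq B^+$. If $T=\{1,\dots,L\}$, then $C^{>L}=\varnothing$ and $C^{>t-1}\subseteq\Phi(C^{>t})$. Backward induction gives $C\subseteq B^-$.

In every case, $C$ is contained in the box $B$ named in the lemma, so $z_{H,m}\in K_i^B$. The vector $\Pr(\cdot\,,t_i\in J)$ is the sum of the vectors $\Pr(H,m)\,z_{H,m}$ over information sets dated in $J$. It lies in $K_i^B$ because that cone is closed and convex. ∎

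**Proof of Theorem 1.** Necessity follows from Lemmas 1 and 2.

For sufficiency, take an integer timing from Lemma 1. Conditional on $\theta$, the mediator draws a *script* $(\pi,t_1,\dots,t_n)$ from this timing. She calls player $i$ at date $t_i$ and recommends $a_i(\pi)$. At such a *regular call*, he learns only the date and the recommendation.

If $i$ is the first to disobey and plays $b$, she calls the remaining players at later dates. Using messages marked as threats, she recommends actions that attain $w_i^A(\pi,b)$.

Suppose everyone obeys every message. Each player moves once, so a unilateral deviator only receives regular calls. At those, obedience is optimal by Definition 1. ∎

**Proof of Proposition 1.** If $Q$ is empty, stop. Otherwise let $x$ be in its relative interior. Every $x'\in Q$ is supported in $\operatorname{supp}x$, and every constraint that binds at $x$ binds at $x'$. In particular, batches of $x'$ are batches of $x$.

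For each condition in Definition 2, we construct a set of *kept* paths in $\operatorname{supp}x$ with two properties. It contains the support of every $x'\in Q$ that satisfies the condition. If it equals $\operatorname{supp}x$, then $x$ satisfies the condition.

*Balance.* Consider the families $(v_i)$ of real vectors supported in $\operatorname{supp}x$ such that:

- $v_i\cdot g_{iab}=0$ whenever $x\cdot g_{iab}=0$;
- $v_i(\pi)\le v_j(\pi)$ whenever $i\prec_\pi j$.

These families form a polyhedral cone. Keep $\pi$ if some family makes all the inequalities for $\pi$ strict. If $\tau'$ balances $x'$, the family $v_i(\pi)=x'(\pi)\tau_i'(\pi)$ shows that $\operatorname{supp}x'$ is kept. If all paths are kept, a sum of families makes every inequality strict. Then $\tau_i(\pi)=v_i(\pi)/x(\pi)$ balances $x$.

*Opening.* Put $P_i^0=\varnothing$. Let $P_i^{s+1}$ be the largest support of a batch for $i$ that is contained in

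$$\{\pi:\ \pi\in P_j^s\text{ for all }j\prec_\pi i\}.$$

These sets increase with $s$ and stabilize within $n|\Pi|$ steps. Keep the paths that belong to all $n$ limit sets. If $x'$ opens with a positive integer schedule $\tau'$, induction gives $\{\tau_i'\le s\}\subseteq P_i^s$. So $\operatorname{supp}x'$ is kept. If all paths are kept, then $\tau_i(\pi)=\min\{s:\pi\in P_i^s\}$ opens $x$.

*Closing.* Use the same construction with successors in place of predecessors.

Apply the tests that the calendar requires. If some path in $\operatorname{supp}x$ is not kept, replace $Q$ by the face on which that path has probability zero, and repeat. No fitting plan is lost. After at most $|\Pi|$ rounds we reach a face $Q^*$ that is empty or passes the tests.

The tests depend on $x$ only through its support and its binding constraints. So the whole relative interior of $Q^*$ fits. Each step only asks which inequalities of a linear system can hold strictly, and the coefficients come from the original data. This gives the running time.

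For the rate, take $x\in Q^*$ and $x^*$ in the relative interior of $Q^*$. Let $m_i,\bar m_i,\gamma$ come from the finite-horizon construction for $x^*$. The plan $x^\delta=(1-\delta)x+\delta x^*$ has the same support as $x^*$. Use for it the opening and closing vectors of $x^*$, multiplied by $\delta$. The remainder

$$x^\delta-\delta m_i-\delta\bar m_i=(1-\delta)x+\delta(x^*-m_i-\bar m_i)$$

lies in $K_i$, and $\gamma$ is replaced by $\delta\gamma$. Thus $R+R'+\lceil1/(\delta\gamma)\rceil$ dates suffice. ∎

### B.2. Sequential implementation

**Proof of Theorem 2.** Necessity follows from Lemmas 1 and 2. For sufficiency, let $B$ be $B^-$ or $B^+$ as appropriate, and take an integer timing of the plan. The mechanism from Theorem 1 is extended with null histories that justify each threat.

*Step 1: slots.* Choose a list of triples $(j_m,b_m,C^m)$, indexed by $m=1,2,\dots$, where $b_m$ is an action of player $j_m$ with a $C^m$-witness $z_m$.

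- With a finite horizon, list each action of $B^-$ once, in decreasing order of the least $r$ for which it belongs to $\Phi^r(\varnothing)$. Take $C^m=\Phi^{r-1}(\varnothing)$.
- Otherwise, list each action of $B^+$ infinitely often. Take $C^m=B^+$.

In both cases, every action in $C^m$ is listed after position $m$.

*Slot $m$* is an information set of $j_m$ at which he learns only $m$. Its date is $L+n+m$ if the timing has finite horizon $L$, and $n+m$ otherwise. To *assign* actions to the remaining players means to call each of them at the first future slot that lists his assigned action. What they do there does not affect later calls.

*Step 2: the game.* After drawing $\theta$, Nature draws a script as before. The first disobedience of a regular call is now punished by assigning actions that attain $w_i^B(\pi,b)$.

Nature also has a null move, called *story* $(m,\pi)$, for each $m$ and each $\pi\in\operatorname{supp}z_m$ with state $\theta$. In this story, the predecessors of $j_m$ move in the order $\prec_\pi$ at dates $1,2,\dots$, each seeing the entire history.

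- If one of them departs from his action in $\pi$, all remaining players also move in the order $\prec_\pi$ and see the entire history. Play ends at date $n$.
- Otherwise $j_m$ is called at slot $m$. If he plays $b_m$, his successors are assigned their actions in $\pi$. If he plays $b\ne b_m$, they are assigned actions in $C^m$ that attain $w_{j_m}^{C^m}(\pi,b)$.

The required slots exist by Step 1. This is a timed mechanism, and it is finite if the horizon is finite.

Players obey regular calls and play $b_m$ at slot $m$. At the nodes where the entire history is shown, they make pure choices obtained by backward induction, given play at the slots.

*Step 3: beliefs.* Take small numbers $\varepsilon_k\to0$ and write $\varepsilon=\varepsilon_k$. In the $k$th perturbation, each unprescribed move of a player has probability $\varepsilon$ where the entire history is shown. Elsewhere it has probability $\varepsilon^{n+k+1}$.

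Let $q_{m,\pi}\ge\varepsilon^{n-1}$ be the resulting probability that all predecessors of $j_m$ follow $\pi$ in story $(m,\pi)$. Put

$$\eta_m=\varepsilon^{n+k+1-m}\quad(m\le k),\qquad\eta_m=\varepsilon^{n+m}\quad(m>k).$$

Conditional on $\theta$, Nature selects story $(m,\pi)$ with probability

$$\nu_{m,\pi}=\frac{\eta_m\,z_m(\pi)}{p(\theta)\,q_{m,\pi}}.\tag{3}$$

These probabilities sum to $O(\varepsilon^2)$, and the scripts are scaled down accordingly. Beliefs at regular calls therefore converge to those given by the timing.

Fix $m$ and let $k\ge m$. Slot $m$ is reached through story $(m,\pi)$ with probability exactly $\eta_mz_m(\pi)$. Every other route to slot $m$ involves either disobeying a regular call or reaching a slot $m'<m$ in one of its own stories. These routes have total probability at most

$$O(\varepsilon^{n+k+1})+\sum_{m'<m}\eta_{m'}=O(\varepsilon\,\eta_m).$$

So the belief at slot $m$ converges to the distribution that gives story $(m,\pi)$ probability $z_m(\pi)$.

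*Step 4: incentives.* Obeying regular calls is optimal by Definition 1. At slot $m$, the advantage of $b_m$ over $b$ is $z_m\cdot g^{C^m}_{j_mb_mb}\ge0$. The remaining choices are optimal by backward induction. We have a sequential equilibrium with the desired outcome.

*Step 5: removing null moves.* Let the horizon be finite and $n\ge3$, and let $M$ be the number of slots. Add $n$ initial dates at which each player privately presses any subset of a collection of buttons, one for each story.

Story $(m,\pi)$ is *triggered* if its state is the true state and all players other than $j_m$ press its button. The mediator runs the first triggered story in a fixed list. If none is triggered, she draws a script. Nature now has no null moves.

In equilibrium nobody presses a button. Afterwards players behave as in Step 2, whichever buttons were pressed. One player alone cannot trigger a story, so pressing gains nothing.

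Put $e_m=(2n)^{M+1-m}$ for $0\le m\le M+1$. Keep the trembles of size $\varepsilon$ where the entire history is shown, and use trembles of size $\varepsilon^{e_0}$ at regular calls and slots. Set $\eta_m=\varepsilon^{e_m}$ in (3). Each player presses button $(m,\pi)$ independently with probability

$$r_{m,\pi}=\nu_{m,\pi}^{1/(n-1)}=O\big(\varepsilon^{e_m/(n-1)-1}\big)=o\big(\varepsilon^{e_{m+1}}\big).$$

Condition on any one player's own buttons. Since $n\ge3$, story $(m',\pi')$ needs a press by someone else, so it is triggered with probability at most $r_{m',\pi'}\to0$. His limit beliefs at regular calls are therefore unchanged.

For player $j_m$, slot $m$ is reached through story $(m,\pi)$ with conditional probability $\eta_mz_m(\pi)(1+o(1))$. All other routes have conditional probability at most

$$O(\varepsilon^{e_0})+\sum_{m'<m}\sum_{\pi'}r_{m',\pi'}=o(\eta_m).$$

His limit belief is again $z_m$, and Step 4 applies. ∎

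### B.3. Generic payoffs

Besides the Tarski–Seidenberg theorem, three standard facts about semialgebraic sets are used (van den Dries, 1998).

- A semialgebraic set with empty interior has a closure of measure zero.
- A semialgebraic correspondence with nonempty values has a semialgebraic selection.
- A semialgebraic function on an open set is continuous on a dense open subset.

**Proof of Proposition 2.** Fix proper boxes $S\subseteq B$. Let $E$ be the set of payoff profiles for which $S$ is the range of a $B$-obedient plan but not of a strict one. This set is semialgebraic. There are finitely many pairs of boxes, so it suffices to show that $E$ has empty interior.

Suppose it does not. On some open subset of $E$, we can continuously select a $B$-obedient plan with range $S$. Choose $u$ in this subset such that each $u_i$ is injective. Let $\xi_i$ be the distribution of $i$'s action under the plan selected at $u$. Its support is $S_i$.

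No plan on $\Pi(S)$ makes all the constraints $(i,a,b)$ with $a\in S_i$ strict. By the minimax theorem, there are weights $\lambda_{iab}\ge0$ on these constraints, not all zero, such that

$$\sum_{i,a,b}\lambda_{iab}\;y\cdot g_{iab}\le0\qquad\text{for every plan }y\text{ on }\Pi(S).\tag{4}$$

*Step 1: the weights form a circulation.* Fix $i$ and $f:A_i\to\mathbb R$, and add $sf(a_i)$ to $u_i$. This adds $s(f(a)-f(b))$ to $g_{iab}$ on the paths where $i$ plays $a$.

For small $|s|$, let $\xi_i^s$ be the marginal of the plan selected at the perturbed payoffs. That plan is obedient for the perturbed payoffs, and it satisfies (4) for the original ones. Subtracting gives

$$s\sum_{a,b}\xi_i^s(a)\lambda_{iab}\big(f(a)-f(b)\big)\ge0.$$

Let $s\to0$ from both sides. By continuity,

$$\sum_{a,b}\xi_i(a)\lambda_{iab}\big(f(a)-f(b)\big)=0\qquad\text{for all }i\text{ and }f.\tag{5}$$

Let $D_i\subseteq S_i$ be the set of actions $a$ with $\lambda_{iab}>0$ for some $b$. Taking $f$ to be the indicator of $A_i\setminus D_i$ shows that $\lambda_{iab}>0$ implies $b\in D_i$. Thus each $D_i$ is empty or has at least two elements. Fix a player $i$ with $D_i\neq\varnothing$.

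*Step 2: every other player has only one action in $S$.* Let $y$ be the plan in which the state and the actions are independent, with marginals $p,\xi_1,\dots,\xi_n$, and the order is fixed with $i$ first. Taking expectations under $y$, put

$$f_j(b)=\mathbb E\,u_j(\theta,b,\mathbf a_{-j}),\qquad d_j(b)=f_j(b)-\mathbb E\,w_j(\pi,b).$$

Since $S\subseteq B$, we have $d_j(b)\ge0$. By independence,

$$y\cdot g_{jab}=\xi_j(a)\big(f_j(a)-f_j(b)+d_j(b)\big).$$

Substituting in (4) and using (5) gives $\sum_{j,a,b}\xi_j(a)\lambda_{jab}\,d_j(b)\le0$. Hence $d_i(b)=0$ for some $b$.

Because $i$ is first, $w_i(\pi,b)$ depends only on the state. So $u_i(\theta,b,\cdot)$ is constant on $\prod_{j\ne i}S_j$. By injectivity, $S_j$ is a singleton for every $j\ne i$. In particular, $D_j$ is empty for those players.

*Step 3: a contradiction.* Consider a plan in which the other players take their unique actions in $S$, and $i$ takes his best action in $D_i$ in each state. By injectivity, on each of its paths he strictly loses by switching to any other action in $D_i$. All positive weights concern switches by $i$ within $D_i$, and every action in $D_i$ carries some positive weight. The left side of (4) is therefore positive, a contradiction. ∎

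**Lemma 3.** *A strict plan opens if its support is closed under reordering the players.*

*Proof.* Let $x$ be such a plan, with range $S$. By strictness, every element of $K_i$ supported in $\operatorname{supp}x$ is a batch. Let $\tau_i(\pi)$ be the position of $i$ in $\pi$.

Obtain $x^{(i)}$ from $x$ by moving $i$ to the front of every path. Since $S\subseteq B$, this weakly lowers each $w_i(\pi,b)$. Hence $x^{(i)}\cdot g_{iab}>0$ for all $a\in S_i$ and $b\ne a$.

For $s\ge1$, the set $\{\tau_i\le s\}$ contains the support of $x^{(i)}$. Adding a small multiple of its indicator to $x^{(i)}$ gives a batch with exactly that support. For $s<1$ the set is empty, and the zero batch serves. ∎

**Proof of Theorem 3.** We need one more generic property. Given a proper box $B$, an action $a\in A_i$, and a nonempty set $P$ of paths on which $i$ plays $a$, define

$$V(u)=\max_{z\in\Delta(P)}\ \min_{b\ne a}\ z\cdot g^B_{iab}.$$

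Adding a constant to $i$'s payoff from $a$ adds that constant to $V$. So the semialgebraic set $\{V=0\}$ has empty interior. Exclude the closures of these finitely many sets, together with the exceptional set of Proposition 2. Let $B$ be the box that Theorem 1 or 2 prescribes.

*Part 1.* Every implementable outcome lies in $\mathrm{ICE}(B)$.

Conversely, let $x$ be $B$-obedient with range $S$. Proposition 2 gives a strict plan $x'$ with range $S$. After a small perturbation, we may assume $\operatorname{supp}x'=\Pi(S)$. For $0<\delta\le1$, the plan $(1-\delta)x+\delta x'$ is strict and has support $\Pi(S)$. It opens by Lemma 3. Its outcome is therefore implementable with an open horizon, and hence also in continuous time. Let $\delta\to0$.

*Part 2, necessity.* Suppose $x$ closes with schedule $\tau$. For an action $a$ of player $i$ in its range, put

$$\ell(a)=\max\{\tau_i(\pi):a_i(\pi)=a\}.$$

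Take a batch with support $\{\tau_i\ge\ell(a)\}$ and restrict it to the paths on which $i$ plays $a$. The result is a nonzero element of $K_i$. On its support, every successor of $i$ plays an action with a larger value of $\ell$. Ranking actions in decreasing order of $\ell$ shows that the range of $x$ is grounded. It is therefore contained in $S^*(B)$.

This also shows that $S^*(B)$ exists. The perfect-information game with a fixed order has a sequential equilibrium, so Theorems 1 and 2 provide a $B$-obedient plan that closes.

*Part 2, sufficiency.* Let $S=S^*(B)$. By Proposition 2 and a small perturbation, there is a strict plan with support $\Pi(S)$. Mixing with it shows that every $B$-obedient plan on $\Pi(S)$ is a limit of such plans. They open by Lemma 3, so it remains to show that they close.

Let $r$ be a ranking that grounds $S$. For $a\in S_i$, let $P_a$ consist of the paths in $\Pi(S)$ on which $i$ plays $a$ and all his successors play actions of lower rank. Groundedness gives $V\ge0$ for this set, and genericity gives $V>0$. So some $z_a\in\Delta(P_a)$ has $z_a\cdot g_{iab}>0$ for all $b\ne a$.

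Define heights backwards along each path in $\Pi(S)$. If $i$ is last, let $h_i(\pi)=n\,r(a_i(\pi))$. If $j$ immediately follows $i$, let

$$h_i(\pi)=\max\{n\,r(a_i(\pi)),\ 1+h_j(\pi)\}.$$

Then $\tau=-h$ is a schedule. We have $h_i\ge n\,r(a)$ on every path on which $i$ plays $a$. Equality holds on $P_a$, because $i$ has at most $n-1$ successors and all of them have lower rank.

Fix a set $Z=\{h_i\le k\}$. If $i$ plays $a$ somewhere in $Z$, then $P_a\subseteq Z$. Sum the vectors $z_a$ over these actions and add a small multiple of the indicator of $Z$. The result lies in $K_i$ and has support $Z$. It is a batch because the plan is strict. So the plan closes.

Finally, a mixture of timings is a timing, so each implementable set is convex. A convex set contains the relative interior of its closure. ∎

### B.4. Free timing

**Proof of Proposition 3.** By Lemma 2, the outcome comes from an $A$-obedient plan with a timing on $\mathbb N$. The mediator draws a script and tells player $i$ to wait until $t_i$, when she recommends $a_i(\pi)$.

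If a single player departs from his instructions, she tells everyone to wait until he has acted. She then recommends to the remaining players the actions that minimize his payoff. Her response to simultaneous departures is irrelevant.

Fix a pure strategy of player $i$, and suppose the others obey. Whether he departs, and which action $b$ he eventually takes, are functions of $(t_i,a_i(\pi))$. This is also true if he acts before being called, since he then knows only that $t_i$ exceeds the current date.

When he departs, everyone who has already acted, or acts at that date, is one of his predecessors in $\pi$ and follows $\pi$. His payoff is therefore at most $w_i^A(\pi,b)$. Never acting is worse still.

Conditional on $(t_i,a_i(\pi))$, the expectation of $w_i^A(\pi,b)$ is at most that of $u_i(\pi)$. For $b\ne a_i(\pi)$ this is Definition 1, and for $b=a_i(\pi)$ it holds path by path. So no deviation is profitable. ∎
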